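\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\P{{\mathbb P}}
\def\Gm{{\mathbb G_m}}
\def\Ga{{\mathbb G_a}}
\def\cO{\mathcal O}
\def\cU{\mathcal U}
\def\cK{\mathcal K}
\def\cG{\mathcal G}
\def\g{\mathfrak g}
\def\Kl{\mathrm{Kl}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\PGL}{PGL}
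\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}

\title[Fano threefolds of genus 12 with global vector fields]{Fano threefolds of genus 12 with global vector fields in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the prime Fano threefolds of genus 12 with a non-zero global vector field over an algebraically closed field of any characteristic $p>0$, and we compute their automorphism group schemes. The positive-dimensional ones are smooth. Non-reduced ones exist if and only if $p\in\{2,3,7\}$. For $p=7$ the only example is the threefold attached to Klein's quartic, while for $p=2$ infinitely many group schemes occur. As applications, we classify the threefolds with positive-dimensional automorphism group over imperfect fields, and we show that a finite automorphism scheme has order dividing $168$.
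\end{abstract}

\maketitle

\section{Introduction}

A smooth projective threefold $X$ over an algebraically closed field $k$ is a \emph{prime Fano threefold of genus 12}, or a \emph{$V_{22}$-variety}, if $-K_X$ is an ample generator of $\Pic X$ and $(-K_X)^3=22$. The complex $V_{22}$-varieties with infinitely many automorphisms were determined in \cite{MU,Pro,DKK,KP,KPS}.

Ito, Kanemitsu, Takamatsu and Y.~Tanaka extended this to all characteristics \cite[Theorem 1.1]{IKTT}. They showed that if $\dim\Aut_{X/k}\geq1$, then the reduced subgroup $\Aut_{X/k,\mathrm{red}}$ is $\PGL_2$, $\Ga\rtimes\mu_4$ or $\Gm\rtimes\Z/2\Z$, and they found all such $X$. In positive characteristic this leaves two questions. One is the scheme structure of these groups. The other is whether a finite $\Aut_{X/k}$ can have a non-zero Lie algebra $H^0(X,T_X)$. We answer both.

\subsection{Classification of $V_{22}$-varieties with global vector fields}

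Some of the group schemes in characteristic two need a name. Let $\mathbb U$ be the Heisenberg group, with multiplication
\[
(t,v,w)(t',v',w')=(t+t',\,v+v',\,w+w'+tv').
\]
In characteristic two it has the following non-commutative subgroup schemes of order $8$:
\[
H_a=\{v^2=0,\ t^2+t=av,\ w^2=v\}\quad(a\in k),\qquad
H_\infty=\{v^2=0,\ t^2=v,\ w^2=t\}.
\]

\begin{thm}[Subsection \ref{ss:main}]\label{thm:main}
Let $k$ be an algebraically closed field of characteristic $p>0$. The group schemes $\Aut_{X/k}$ of the $V_{22}$-varieties $X$ over $k$ with $H^0(X,T_X)\neq0$ are exactly the following.
\[
\begin{array}{c|c|c|c}
p&\Aut_{X/k}&\text{number of moduli}&\text{normal form}\\ \hline
\neq2,5&\PGL_2&0&\text{Proposition \ref{prop:nilodd}}\\
\neq2,5&\Ga\rtimes\mu_4&0&\text{Proposition \ref{prop:nilodd}}\\
\text{any}&\Gm\rtimes\Z/2\Z&1&\text{Proposition \ref{prop:muodd}}\\ \hline
7&\mu_7\rtimes\Z/3\Z&0&\text{Proposition \ref{prop:muodd}}\\ \hline
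3&\mu_3\rtimes\Z/2\Z&2&\text{Proposition \ref{prop:muodd}}\\
3&\mu_3&1&\text{Proposition \ref{prop:muodd}}\\
3&\alpha_3\rtimes\Z/2\Z&1&\text{Proposition \ref{prop:nilodd}}\\
3&\alpha_3&0&\text{Proposition \ref{prop:nilodd}}\\ \hline
2&\mu_2&4&\text{Proposition \ref{prop:mu2}}\\
2&\mu_2\times\Z/2\Z&3&\text{Proposition \ref{prop:mu2}}\\
2&\mu_4\rtimes\Z/2\Z&2&\text{Proposition \ref{prop:mu2}}\\
2&\mu_4&1&\text{Proposition \ref{prop:mu2}}\\
2&\alpha_2&3&\text{Proposition \ref{prop:nil2}}\\
2&\alpha_2\times\Z/2\Z&2&\text{Proposition \ref{prop:nil2}}\\
2&H_a\ \ (a\in k\cup\{\infty\})&1\text{ for each }a&\text{Proposition \ref{prop:nil2}}
\end{array}
\]
In each row with no moduli, $X$ is unique up to isomorphism. The group schemes $H_a$ are pairwise non-isomorphic.
\end{thm}

The propositions in the last column describe the varieties explicitly and give the exact conditions on the parameters for smoothness. The following is read off from the table.

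\begin{cor}
Let $k$ be as above.
\begin{enumerate}
\item If $X$ is a $V_{22}$-variety with $\dim\Aut_{X/k}\geq1$, then $\Aut_{X/k}$ is smooth.
\item There is a $V_{22}$-variety with non-reduced automorphism scheme if and only if $p\in\{2,3,7\}$.
\item Every $V_{22}$-variety satisfies $h^0(X,T_X)\leq1$, except for the Mukai--Umemura variety (the first row), for which $h^0(X,T_X)=3$.
\end{enumerate}
\end{cor}

The variety in characteristic seven is a fiber of a smooth projective scheme $X_{\Kl}$ over $\Z$ attached to Klein's quartic (Remark \ref{rem:Klein}). Its complex fiber is well known; see for example \cite{Sch}.

\begin{rem}
The analogous problem for weak del Pezzo surfaces was solved by Martin and Stadlmayr \cite{MS}. There, non-reduced automorphism schemes occur only for $p=2,3$. The quintic del Pezzo threefold has a non-reduced automorphism scheme of positive dimension when $p=2$ \cite{V5}, so part (1) of the corollary fails for it.
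\end{rem}

\subsection{Applications}

In \cite{IKTT}, the $V_{22}$-varieties with positive-dimensional automorphism group are also classified over perfect fields. Smoothness of the automorphism scheme lets us drop perfectness.

\begin{thm}[Subsection \ref{ss:fields}]\label{thm:fields}
Let $K$ be any field of characteristic $p>0$. The isomorphism classes of $V_{22}$-varieties over $K$ which geometrically belong to the first, second and third row of the table are respectively in bijection with
\[
H^1(K,\PGL_2),\qquad K^\times/K^{\times4},\qquad (K\setminus\{1,2,6\})\times H^1(K,\Gm\rtimes\Z/2\Z).
\]
Here $H^1$ is Galois cohomology, and $p\neq2,5$ in the first two cases.
\end{thm}

The same computations bound the automorphism groups of all remaining $V_{22}$-varieties.

\begin{thm}[Subsection \ref{ss:etale}]\label{thm:etale}
Let $k$ be algebraically closed of characteristic $p>0$. If $p\neq7$, then $\Aut_{X_{\Kl}/k}$ is the constant group $\PSL_2(\F_7)$. For every other $V_{22}$-variety $X$ with $H^0(X,T_X)=0$, the group $\Aut_{X/k}$ embeds in the symmetric group $\mathfrak S_4$. In particular, the automorphism scheme of a $V_{22}$-variety, if finite, has order dividing $168$.
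\end{thm}

We do not determine which subgroups of $\mathfrak S_4$ occur.

\subsection{Methods}

The proofs in \cite{KPS,IKTT} start from a line on $X$ fixed by a connected solvable group. An infinitesimal group need not have a fixed point, so we take another route. Over $\C$, Mukai described $V_{22}$-varieties by nets of alternating forms and by plane quartics \cite{Muk92,Muk04} (see also \cite{Sch,BKM}). In positive characteristic, the description by nets and the uniqueness of the Mukai bundle are proved in recent preprints of Kanemitsu and H.~Tanaka \cite{KT,Tan}. We rely on these two results, which are stated in Theorem \ref{thm:KT}. From them we identify $\Aut_{X/k}$ with the stabilizer scheme of a divided power quartic.

We then need to know which quartics give smooth threefolds, including for $p=2,3$. We show that this is decided by the catalecticant and one further explicit $6\times6$ determinant (Theorem \ref{thm:smooth}). Its size allows all computations to be done by hand.

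\subsection{Organization of the paper}

Section \ref{s:prelim} passes from threefolds to quartics, and Section \ref{s:smooth} proves the smoothness criterion. Section \ref{s:stab} computes normal forms and stabilizers. The three theorems above are deduced in Section \ref{s:V22}.

\subsection*{Notations and Convention}

\begin{itemize}
\item The field $k$ is algebraically closed of characteristic $p$. We assume $p>0$, except in Subsection \ref{ss:nets} and Section \ref{s:smooth}.
\item Stabilizers and normalizers are group schemes. We compute them on points with values in Artinian local $k$-algebras $R$.
\item We set $S=k[x,y,z]=k[x_1,x_2,x_3]$, $\P^2=\operatorname{Proj}S$ and $N=S_1^\vee$. The group $\GL_3$ acts on $S$ by substitutions, and $\mathfrak{gl}_3$ acts by derivations.
\item A \emph{quartic} is a linear map $\lambda\colon S_4\to k$. We write $[f]=\lambda(f)$. When a quartic is given by its values on monomials, the unlisted values are zero. Two quartics are \emph{equivalent} if they lie in one $\GL_3(k)$-orbit.
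\item The \emph{catalecticant form} of $\lambda$ is the form $(f,f')\mapsto[ff']$ on $S_2$. Its determinant in the monomial basis is $C(\lambda)$. If $C(\lambda)\neq0$, we denote by $\beta$ the inverse form on $S_2^\vee$, and by $(\beta_{m,m'})$ the inverse matrix, indexed by quadratic monomials.
\item The \emph{number of moduli} of a $\GL_3$-stable locus of quartics is its dimension minus that of its orbits.
\end{itemize}

\section{Preliminaries}\label{s:prelim}

\subsection{Nets of alternating forms and quartics}\label{ss:nets}

\begin{defn}
Let $V$ be a $7$-dimensional vector space. A \emph{net} is an element $\sigma=\sum\sigma_ix_i$ of $\wedge^2V^\vee\otimes S_1$. It is \emph{non-degenerate} if its value $\sigma_n$ at every $n\in N\setminus\{0\}$ has rank $6$. We denote by $X_\sigma\subset\Gr(3,V)$ the scheme of subspaces isotropic for all $\sigma_n$, by $\cU$ the tautological subbundle on $X_\sigma$, and by $\Stab(\sigma)\subset\PGL(V)$ the stabilizer of $\sigma(N)\subset\wedge^2V^\vee$.
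\end{defn}

Let $\sigma$ be non-degenerate. A pencil of alternating forms on a $6$-dimensional space has a degenerate member. Hence
\begin{equation}\label{eq:pencil}
\ker\sigma_n\cap\ker\sigma_{n'}=0\quad\text{for linearly independent }n,n'.
\end{equation}
The signed $6\times6$ Pfaffians of $\sigma$ form a vector $\pi\in V\otimes S_3$, and $\pi(n)$ spans $\ker\sigma_n$. We will use the following elementary property.
\begin{itemize}
\item[($*$)] If the first three basis vectors span an isotropic subspace, then the last four entries of $\pi$ are, up to sign, the maximal minors of the off-diagonal $4\times3$ block of $\sigma$.
\end{itemize}
The ideal $I$ generated by the entries of $\pi$ has height $3$. By \cite[Theorem 2.1]{BE}, the quotient $S/I$ has the resolution
\begin{equation}\label{eq:BE}
0\to S(-7)\xrightarrow{\pi}V\otimes S(-4)\xrightarrow{\sigma}V^\vee\otimes S(-3)\xrightarrow{\pi}S.
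\end{equation}
So $S/I$ is Gorenstein with Hilbert function $(1,3,6,3,1)$. Thus $I_4=\ker\lambda_\sigma$ for a quartic $\lambda_\sigma$, unique up to a scalar. Moreover $C(\lambda_\sigma)\neq0$ and $V^\vee\simeq I_3=\{F\in S_3\mid\lambda_\sigma(S_1F)=0\}$.

The inverse construction is due to Mukai \cite{Muk04} over $\C$. Let $C(\lambda)\neq0$. The ring $S$ acts on $\bigoplus S_d^\vee$ by contraction. Put $V=S_3^\vee/S_1\lambda$, and define $\sigma_\lambda$ by
\begin{equation}\label{eq:net}
\sigma_{\lambda,l}(\phi,\psi)=\beta(x_i\phi,x_j\psi)-\beta(x_j\phi,x_i\psi)
\end{equation}
for each cyclic permutation $(i,j,l)$ of $(1,2,3)$. This form is alternating. It descends to $V$ because $\beta(f\lambda,x_j\psi)=\psi(x_jf)$ for $f\in S_2$. The construction is functorial in the pair $(S_1,\lambda)$, up to a scalar, and it works over any ring in which $C(\lambda)$ is a unit. We write $X_\lambda=X_{\sigma_\lambda}$.

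\begin{prop}\label{prop:netquartic}
These constructions are mutually inverse bijections between non-degenerate nets modulo $\GL(V)$ and quartics with $C\neq0$ modulo scalars. They identify $\Stab(\sigma_\lambda)$ with the stabilizer of the line $k\lambda$ in $\PGL_3$.
\end{prop}

\begin{proof}
We compute the kernel of $\sigma_{\lambda,n}$, and may assume $n=(0,0,1)$. Given $\phi\in S_3^\vee$, write $x\phi=f\lambda$ and $y\phi=f'\lambda$ with $f,f'\in S_2$. Then $\sigma_{\lambda,n}(\phi,\psi)=\psi(yf-xf')$. So $\phi$ is in the kernel if and only if $(f,f')=(xl,yl)$ for some $l\in S_1$. This says that $\phi-l\lambda$ is a multiple of the evaluation $\mathrm{ev}_n$. As $\dim V=7$, the form has rank $6$ and $\mathrm{ev}_n$ spans its kernel. Hence $\sigma_\lambda$ is non-degenerate and its Pfaffian vector is a constant multiple of $\mathrm{ev}$. Its Pfaffians therefore span $(S_1\lambda)^\perp$, and its quartic is $\lambda$.

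Next let $\lambda=\lambda_\sigma$, and identify $V$ with $I_3^\vee$. By \eqref{eq:BE}, both $\sigma$ and $\sigma_\lambda$ map $V$ isomorphically onto $\ker(I_3\otimes S_1\to S_4)$. So $\sigma(\cdot,\cdot)=\sigma_\lambda(g\,\cdot,\cdot)$ for some $g\in\GL(V)$. Every $\mathrm{ev}_n$ is an eigenvector of $g$. These vectors form an irreducible family spanning $V$, so $g$ is a scalar.

Finally, let $g\in\GL(V\otimes R)$ preserve $\sigma(N)\otimes R$. Then $g$ acts on $\sigma$ as some $h\in\GL_3(R)$. A change of basis of $V\otimes R$ preserves the span of the Pfaffians. Hence $h$ preserves $I\otimes R$, and so $R\lambda$. If $h$ is a scalar, then $\pi$ is an eigenvector of $g$. Its entries are linearly independent, so $g$ is a scalar. Thus $g\mapsto h$ is a monomorphism from $\Stab(\sigma)$ to the stabilizer of $k\lambda$. The functoriality of \eqref{eq:net} gives a section.
\end{proof}

\subsection{Automorphism schemes of $V_{22}$-varieties}

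\begin{thm}[{\cite[Theorem 1.2(6)]{KT}, \cite[Theorem 1.2]{Tan}}]\label{thm:KT}
Let $X$ be a $V_{22}$-variety over $k$.
\begin{enumerate}
\item We have $X\simeq X_\sigma$ for a non-degenerate net $\sigma$.
\item Up to isomorphism, there is a unique globally generated bundle $\mathcal Q$ of rank $3$ on $X$ with $c_1(\mathcal Q)=-K_X$, $h^0(\mathcal Q)=7$, $H^{>0}(X,\mathcal Q)=0$ and $H^\bullet(X,\mathcal Q^\vee)=0$.
\end{enumerate}
\end{thm}

For infinitesimal automorphisms we also need $\cU$ to be rigid. We prove this with the family of conics parametrized by $\P^2$, which is well known in characteristic zero (cf.\ \cite{KPS}).

\begin{lem}\label{lem:cohomology}
Let $\sigma$ be a non-degenerate net such that $X=X_\sigma$ is a $V_{22}$-variety.
\begin{enumerate}
\item We have $H^\bullet(X,\cU)=0$, $H^\bullet(X,\cU^\vee)=V^\vee$ and $H^\bullet(X,\cU^\vee\otimes\cU)=k$, the last two in degree $0$.
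\item The kernel of $\wedge^2V^\vee\to H^0(X,\wedge^2\cU^\vee)$ is $\sigma(N)$.
\end{enumerate}
\end{lem}

\begin{proof}
By adjunction $-K_X$ is the Pl\"ucker class, so every surface in $X$ has degree divisible by $22$. Also, $X$ is a linear section of $\Gr(3,V)$, cut out by the contraction $\wedge^3V\to V\otimes S_1$.

By \eqref{eq:pencil}, the forms $\sigma_{n'}(\pi(n),\cdot)$ with $n'\in N$ span a plane $\cK_n\subset V^\vee$. These planes form a subbundle $\cK\simeq T_{\P^2}(-4)\simeq\Omega_{\P^2}(-1)$ of $V^\vee\otimes\cO_{\P^2}$. Put $V_n=\cK_n^\perp$ and
\[
Z=\{(U,n)\in X\times\P^2\mid\pi(n)\in U\}.
\]
The fiber $Z_n$ of $q\colon Z\to\P^2$ is cut out by three linear equations in the quadric $\Gr(2,V_n/k\pi(n))$. It contains no surface of degree at most $2$, so it is a plane conic. In particular $q$ is flat.

The bundle $\cU^\vee|_{Z_n}$ is globally generated of degree $2$, so it has $h^1=0$ and $h^0=5$. The map $V_n^\vee\to H^0(Z_n,\cU^\vee)$ is injective. Otherwise $Z_n$ would lie in a linear space $\Gr(3,4)=\P^3$, and $X$ would contain the plane of $Z_n$. Therefore
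\begin{equation}\label{eq:push}
Rq_*\cO_Z=\cO_{\P^2},\qquad Rq_*(\cU^\vee|_Z)=(V^\vee\otimes\cO_{\P^2})/\cK.
\end{equation}

Since $Z$ has codimension $2$, property ($*$) and the Hilbert--Burch theorem give an exact sequence on $X\times\P^2$, with twists taken from $\P^2$:
\[
0\to\cU(-4)\to\cU^\perp(-3)\to\cO\to\cO_Z\to0.
\]
For a vector bundle $\cG$ on $X$, it yields $H^i(Z,\cG(2))=H^i(X,\cG)\otimes S_2$ and a long exact sequence
\[
0\to H^0(X,\cG)\otimes S_1\to H^0(Z,\cG(1))\to H^0(X,\cG\otimes\cU)\to H^1(X,\cG)\otimes S_1\to\cdots.
\]
Taking $\cG=\cO_X$ gives $H^\bullet(X,\cU)=0$. Now take $\cG=\cU^\vee$. By \eqref{eq:push}, the bundles $\cG(2)$ and $\cG(1)$ on $Z$ have no higher cohomology, and they have $42$ and $21+h^1(\Omega_{\P^2})=22$ independent sections. The map $V^\vee\to H^0(X,\cU^\vee)$ is injective because the $\pi(n)$ span $V$. This proves (1).

Let $\omega$ be in the kernel in (2). Then $\omega(\pi(n),\cdot)$ gives the zero section of $\cU^\vee|_{Z_n}$, so it lies in $\cK_n$. This defines an element $n'$ of $\Hom(\cO(-3),\cK)=H^0(T_{\P^2}(-1))=N$. The kernel of $\omega-\sigma_{n'}$ contains all $\pi(n)$, so $\omega=\sigma_{n'}$.
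\end{proof}

\begin{prop}\label{prop:aut}
Every $V_{22}$-variety $X$ is isomorphic to $X_\lambda$ for a quartic $\lambda$ with $C(\lambda)\neq0$, unique up to equivalence. The group scheme $\Aut_{X/k}$ is the stabilizer of $k\lambda$ in $\PGL_3$.
\end{prop}

\begin{proof}
Write $X=X_\sigma$. By Theorem \ref{thm:KT}(2) and Lemma \ref{lem:cohomology}, the variety $X$ determines $\cU$, then $V$, and then $\sigma(N)$. So the first assertion follows from Proposition \ref{prop:netquartic}.

Let $f\in\Aut(X_R)$. The bundle $f^*\cU_R$ is a deformation of $\cU$. By Lemma \ref{lem:cohomology}(1), there is an isomorphism $f^*\cU_R\simeq\cU_R$, unique up to $R^\times$. Taking sections of the duals shows that $f$ is induced by a unique element of $\PGL(V)(R)$. It preserves $\sigma(N)\otimes R$ by Lemma \ref{lem:cohomology}(2). Thus $\Stab(\sigma)\simeq\Aut_{X/k}$, and Proposition \ref{prop:netquartic} applies again.
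\end{proof}

\section{A smoothness criterion}\label{s:smooth}

Let $C(\lambda)\neq0$. We define a symmetric $6\times6$ matrix $E=E(\lambda)$, indexed by quadratic monomials. Write $ij$ for $x_ix_j$. For $\{i,j,l\}=\{1,2,3\}$, put
\begin{equation}\label{eq:E}
\begin{aligned}
E_{ii,ii}&=2\beta_{ii,ii},&\quad E_{ii,jj}&=\beta_{ij,ij}-2\beta_{ii,jj},&\quad E_{ij,ij}&=2\beta_{ii,jj},\\
E_{ii,ij}&=\beta_{ii,ij},&\quad E_{ii,jl}&=\beta_{ij,il}-\beta_{ii,jl},&\quad E_{ij,il}&=\beta_{ii,jl}.
\end{aligned}
\end{equation}

\begin{thm}\label{thm:smooth}
There is a homogeneous polynomial $\Delta(\lambda)$ of degree $15$ with integer coefficients such that
\[
C^6\det E=-\Delta^2,\qquad\Delta(\lambda\circ g)=\det(g)^{20}\Delta(\lambda)\quad(g\in\GL_3).
\]
In any characteristic, if $C(\lambda)\neq0$, then $X_\lambda$ is a $V_{22}$-variety if and only if $\det E(\lambda)\neq0$.
\end{thm}

We will see that a general complex quartic with $\Delta=0$ is supported on the vertices of a complete quadrilateral. Such configurations appear in Mukai's work over $\C$ \cite{Muk04}. One may also compare $\Delta$ with the determinant of degree $15$ of White and Miller, recalled in \cite{Ott}. The proof uses neither.

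\subsection{Singular points}

Call a net \emph{special} with respect to a decomposition $V=N\oplus k^4$ if
\[
\sigma_n(n',n'')=0,\qquad\sigma_n(n',e)=\sigma_{n'}(n,e)\qquad(n,n',n''\in N,\ e\in k^4).
\]

\begin{lem}\label{lem:special}
Let $\sigma$ be non-degenerate. Then $X_\sigma$ has a point where it is not smooth of dimension $3$ if and only if $\sigma$ is special for some decomposition.
\end{lem}

\begin{proof}
Let $U\in X_\sigma$ have basis $u_1,u_2,u_3$. The scheme is smooth of dimension $3$ at $U$ if and only if the differential $\Hom(U,V/U)\to\wedge^2U^\vee\otimes S_1$ of its equations is surjective. An element $\sum_{\mathrm{cyc}}(u_j\wedge u_l)\otimes n_i$ annihilates the image if and only if $\sigma_{n_i}(u_j,\cdot)=\sigma_{n_j}(u_i,\cdot)$ for all $i,j$. So surjectivity fails exactly when there is a non-zero linear map $\varphi\colon U\to N$ with
\[
\sigma_{\varphi(u)}(u',\cdot)=\sigma_{\varphi(u')}(u,\cdot)\qquad(u,u'\in U).
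\]
For such a map, $\ker\varphi\subset\ker\sigma_n$ for every $n$ in the image of $\varphi$. Non-degeneracy rules out rank $1$, and \eqref{eq:pencil} rules out rank $2$. So $\varphi$ identifies $U$ with $N$, and the displayed condition says that $\sigma$ is special.
\end{proof}

Now let $p=0$. Let $M$ be the space of symmetric $3\times3$ matrices $F$ of cubic forms with $\sum_jF_{ij}x_j=0$. Let $M'$ be the space of tensors $(t_{ijl})$, symmetric in $i,j$, with $\sum_jt_{ijj}=0$. Then $\dim M\geq60-45=15$ and $\dim M'=15$. Every quartic defines a map
\[
\Phi_\lambda\colon M\to M',\qquad F\mapsto(\lambda(F_{ij}x_l)).
\]

\begin{lem}\label{lem:Phi}
Let $p=0$.
\begin{enumerate}
\item There is a quartic $\lambda$ with $C(\lambda)=0$ such that $\Phi_\lambda$ is injective. In particular $\dim M=15$.
\item If $C(\lambda)\neq0$, then $\ker\Phi_\lambda\neq0$ if and only if $\sigma_\lambda$ is special for some decomposition.
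\end{enumerate}
\end{lem}

\begin{proof}
We use twice that a trilinear form which is symmetric in the first two arguments and skew-symmetric in the last two is zero.

(1) Let $\lambda(f)$ be the coefficient of $s^4t^4$ in $f(s^2,st,t^2)$. The conic $xz-y^2$ is in the kernel of the catalecticant form. Let $F\in\ker\Phi_\lambda$. Then $F(s^2,st,t^2)=s^5F'+t^5F''$, where $F'$ and $F''$ are symmetric matrices of linear forms in $s,t$. For degree reasons, each of them kills the vector $(s^2,st,t^2)$. So they are bilinear forms on $\cO_{\P^1}^3/\cO(-2)\simeq\cO(1)^2$ with values in $\cO(1)$, and they vanish. Hence $F=(xz-y^2)F_1$, where $F_1$ is a symmetric matrix of linear forms killing $(x,y,z)$. The remark on trilinear forms gives $F_1=0$.

(2) Write $\sigma=\sigma_\lambda$. The kernel consists of the $F\in M$ with entries in $I_3=V^\vee$. By \eqref{eq:BE}, the $j$-th column of such an $F$ is $(\sigma_i(u_j,\cdot))_i$ for a unique $u_j\in V$. So $\ker\Phi_\lambda$ is the space of maps $\psi\colon N\to V$ with $\sigma_n(\psi(n'),\cdot)=\sigma_{n'}(\psi(n),\cdot)$. The image of $\psi$ lies in $\ker\sigma_n$ for all $n\in\ker\psi$. As in Lemma \ref{lem:special}, a non-zero $\psi$ is therefore injective. Its image is isotropic, by the remark applied to $\sigma_n(\psi(n'),\psi(n''))$. This proves (2).
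\end{proof}

\subsection{Proof of Theorem \ref{thm:smooth}}

Let $\Delta$ be the rational multiple of $\det\Phi_\lambda$ which is a primitive integral polynomial, with either sign. It has degree $15$ and is $\SL_3$-invariant, which gives the transformation rule. Let $\mathcal D$ be the closed subset of $\{C\neq0\}\subset\mathbb A^{15}_\Z$ over which $X_\lambda$ is not smooth of dimension $3$. By Lemmas \ref{lem:special} and \ref{lem:Phi}, $\mathcal D_\C$ is the zero set of $\Delta$ in $\{C\neq0\}$.

\smallskip\noindent{\bf Step A. $\Delta$ is irreducible over $\C$.}
The action of the center of $\SL_3$ shows that every homogeneous invariant has degree divisible by $3$. Factors of invariants are invariants. By polarization, no non-zero cubic vanishes on all linear combinations of three evaluation functionals. Such combinations form an irreducible set on which $C$ vanishes, so $C$ is irreducible. By Lemma \ref{lem:Phi}(1), $C$ does not divide $\Delta$. The special nets for a fixed decomposition form a vector space, so $\mathcal D_\C$ is irreducible. Hence $\Delta$ is a power of an irreducible polynomial $P$ of degree $3$ or $15$.

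The off-diagonal block of a special net is given by four symmetric bilinear forms on $N$. A general $\P^3\subset\P^5$ is spanned by its four intersection points with the Veronese surface. So for a general special net we may take these forms to be $l_a\otimes l_a$ $(1\leq a\leq4)$, where $l_1,\dots,l_4$ are general linear forms. By ($*$), the ideal $I$ contains the four products $l_al_bl_c$. They generate the ideal of the six points $l_a=l_b=0$. Thus $\lambda_\sigma$ is a linear combination of the evaluations at the six vertices of a complete quadrilateral.

These combinations form an irreducible set of dimension at most $8+6=14$. So its closure is $\{P=0\}$. Any three non-collinear points are vertices of a complete quadrilateral. Hence $P$ is not a cubic, and $\deg P=15$.

\smallskip\noindent{\bf Step B. The identity.}
For $l=\sum a_ix_i$, let $\hat l$ be the column vector $(a_ia_j)_{i\leq j}$. If $g$ is the coefficient vector of a product $ll'$, direct substitution shows that the linear map $\beta\mapsto E$ in \eqref{eq:E} sends $g\,{}^tg$ to $\hat l\,{}^t\hat l'+\hat l'\,{}^t\hat l$.

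Let $\lambda$ be a general point of $\{\Delta=0\}$. Each of the six conics $l_al_b$ vanishes at all vertices but one, so they form an orthogonal basis for the catalecticant form. Hence $\beta=\sum c_{ab}(l_al_b)^{\otimes2}$ for some constants $c_{ab}$. The image of $E$ is then contained in the span of $\hat l_1,\dots,\hat l_4$. Thus the matrix $CE$, whose entries are polynomials of degree $5$, has corank at least $2$ along $\{\Delta=0\}$. It follows that $\Delta^2$ divides $\det(CE)$. Both have degree $30$, so $C^6\det E=c\Delta^2$ for a constant $c$, and $c\in\Z$ by Gauss's lemma.

Consider \emph{Klein's quartic}
\[
\lambda_{\Kl}\colon\qquad[x^3y]=[y^3z]=[z^3x]=1.
\]
Its catalecticant matrix and its matrix $E$ are both the permutation matrix exchanging $x^2,y^2,z^2$ with $xy,yz,zx$. So $c\Delta(\lambda_{\Kl})^2=-1$, and $c=-1$.

\smallskip\noindent{\bf Step C. Arbitrary characteristic.}
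The zero set of $\Delta$ in $\{C\neq0\}\subset\mathbb A^{15}_\Z$ is irreducible, and its generic point has characteristic zero. So it is contained in $\mathcal D$.

Conversely, let $p>0$ and $\lambda\in\mathcal D(k)$. By Lemma \ref{lem:special}, $\sigma_\lambda$ is special. It lifts to a special net over the Witt ring $W(k)$, whose generic fiber is again non-degenerate. Scale the quartic $\tilde\lambda$ of this generic fiber to be primitive over $W(k)$. Its reduction kills $I_4$, so it is a non-zero multiple of $\lambda$. Since $\Delta(\tilde\lambda)=0$, we get $\Delta(\lambda)=0$.

Thus the $X_\lambda$ form a smooth projective family of relative dimension $3$ exactly over the connected scheme $\{C\Delta\neq0\}$. By Proposition \ref{prop:aut}, some fiber is a $V_{22}$-variety. So every geometric fiber is connected and has $b_2=1$ and $(-K)^3=22$. The class $-K$ is ample by adjunction. The Picard group of a smooth Fano threefold is torsion-free \cite{SB}, and $22$ is square-free, so $-K$ generates it. \qed

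\begin{rem}\label{rem:Klein}
Both $C(\lambda_{\Kl})$ and $\Delta(\lambda_{\Kl})$ are $\pm1$. Hence $X_{\Kl}:=X_{\lambda_{\Kl}}$ is smooth and projective over $\Z$, and all its geometric fibers are $V_{22}$-varieties. We use the same symbol for its base change to $k$.
\end{rem}

\section{Quartics with non-\'etale stabilizers}\label{s:stab}

We call $\lambda$ \emph{admissible} if $C(\lambda)\Delta(\lambda)\neq0$. For an admissible $\lambda$, put
\[
G=\{g\in\SL_3\mid\lambda\circ g=\lambda\},\qquad\g=\Lie G=\{D\in\mathfrak{sl}_3\mid\lambda\circ D=0\}.
\]

\begin{lem}\label{lem:SL}
The map $\SL_3\to\PGL_3$ identifies $G$ with the stabilizer of $k\lambda$. Hence $G\simeq\Aut_{X_\lambda/k}$.
\end{lem}

\begin{proof}
Let $g\in\GL_3(R)$ and $\lambda\circ g=\chi\lambda$ with $\chi\in R^\times$. The function $\Delta/C^2$ has degree $3$, and $g$ multiplies it by $\det(g)^{20-16}$. So $\chi^3=\det(g)^4$. Then $(\det(g)/\chi)\,g$ is the unique scalar multiple of $g$ lying in $G(R)$.
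\end{proof}

For $D\in\g\setminus\{0\}$, let $G_D\subset G$ be the stabilizer of the line $kD$ under the adjoint action.

\begin{lem}\label{lem:Lie}
\begin{enumerate}
\item If $D$ is nilpotent and $\dim\Lie G_D=1$, then $G=G_D$.
\item Suppose that $\g\neq0$ has no non-zero nilpotent element. Then $G$ has a subgroup $\mu_p$. If the normalizer of this subgroup in $G$ has a one-dimensional Lie algebra, then it equals $G$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The endomorphism $\ad D$ of $\g/kD$ is nilpotent and injective. So $\g=kD$.

(2) The algebra $\g$ is closed under $p$-th powers, hence under Jordan decomposition, so all its elements are semisimple. If $[D,D']=cD'$, then $(\ad D')^2D=0$, and so $[D,D']=0$. Thus $\g$ is abelian. It contains some $D\neq0$ with $D^p=D$, which defines a subgroup $\mu_p$. Its normalizer is $G_D$, and $\Lie G_D=\g$. If this has dimension $1$, then $\g=kD$ and $G=G_D$.
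\end{proof}

\subsection{Subgroups of multiplicative type}

Let $T=\{\diag(\xi,1,\xi^{-1})\}$, let $\iota\in\SL_3(k)$ be the substitution $(x,y,z)\mapsto(-z,-y,-x)$, and put $O=T\rtimes\langle\iota\rangle\simeq\Gm\rtimes\Z/2\Z$. The quartics
\[
\lambda_\tau\colon\qquad[y^4]=\tau,\quad[xy^2z]=[x^2z^2]=1\qquad(\tau\in k)
\]
are fixed by $O$. In this subsection $\ell$ is a prime, possibly equal to $p$. Given a subgroup $\mu_\ell\subset G$, we write $G'$ for its normalizer in $G$.

\begin{prop}\label{prop:muodd}
Let $\lambda$ be admissible, and let $\mu_\ell\subset G$ with $\ell$ odd. In suitable coordinates one of the following holds.
\begin{enumerate}
\item We have $\ell=7$, $\lambda=\lambda_{\Kl}$ and $G'\simeq\mu_7\rtimes\Z/3\Z$.
\item We have $\mu_\ell\subset T$ and
\begin{equation}\label{eq:mu3}
[y^4]=a,\quad[xy^2z]=b,\quad[x^2z^2]=c,\quad[x^3y]=d,\quad[yz^3]=e,
\end{equation}
where $d=e=0$ if $\ell\geq5$. The group $G'$ is $\mu_3\rtimes\Z/2\Z$, $\mu_3$ or $O$, according as two, one or none of $d,e$ are non-zero.
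\end{enumerate}
The quartic \eqref{eq:mu3} is admissible if and only if
\[
(ac-b^2)(bc-de)(ade-b^3)(ac^2-2b^2c+bde)\neq0.
\]
In particular, the admissible ones with $d=e=0$ are, up to diagonal equivalence, the $\lambda_\tau$ with $\tau=ac/b^2\neq1,2$.
\end{prop}

\begin{proof}
Let $w_1,w_2,w_3\in\F_\ell$ be the weights of $\mu_\ell$ on $S_1$. Their sum is zero. They are not all equal, because $\lambda\neq0$. The weights on $S_2$ are the $2w_i$ and the $-w_i$. Since $S_2$ is self-dual, the sum of their cubes vanishes:
\[
0=7\textstyle\sum w_i^3=21w_1w_2w_3.
\]
For $\ell=3$ the $w_i$ are distinct. So, up to order and scaling, $w=(1,0,-1)$, or $\ell=7$ and $w$ is $(1,1,5)$ or $(1,4,2)$. For $(1,1,5)$ the weight $2$ occurs in $S_2$ and $-2$ does not, so this case is excluded. In the remaining cases the weights are distinct, and $G'$ consists of monomial matrices.

For $w=(1,4,2)$ the invariant quartic monomials are $x^3y,y^3z,z^3x$. Their values are non-zero since $C\neq0$, and we scale them to $1$. The diagonal part of $G$ is $\{\diag(\xi,\xi^4,\xi^2)\mid\xi^7=1\}$, and exactly the cyclic permutations occur. This gives (1).

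For $w=(1,0,-1)$ we obtain \eqref{eq:mu3}. Put $\delta=ac-b^2$ and $\eta=bc-de$, so that $C=\delta\eta^2$. The matrix $E$ consists of a block on $(y^2,xz)$, a block with rows $(x^2,yz)$ and columns $(z^2,xy)$, and the transpose of the latter. The first two are
\[
\begin{pmatrix}2c/\delta&c/\eta+b/\delta\\c/\eta+b/\delta&2b/\eta\end{pmatrix},\qquad
\begin{pmatrix}a/\delta-2b/\eta&-e/\eta\\-d/\eta&-b/\delta\end{pmatrix}.
\]
Their determinants, multiplied by $-(\delta\eta)^2$, are $(c\delta-b\eta)^2$ and $(c\delta-b\eta)(b\delta-a\eta)$. This gives the condition for admissibility.

The group $G'$ preserves the line $ky$. The quantity $\eta$ is fixed by $\iota$, and $\diag(\xi_1,\xi_2,\xi_3)\in\SL_3$ multiplies it by $\xi_2^{-1}$. So $G'=G\cap O$. Finally, $O$ fixes $a,b,c$, the torus $T$ acts on $(d,e)$ with weights $(3,-3)$, and $\iota$ exchanges $d$ and $e$.
\end{proof}

\begin{prop}\label{prop:mu2}
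Let $\lambda$ be admissible, and let $\mu_2\subset G$. In suitable coordinates $\mu_2\subset T$ and
\begin{equation}\label{eq:mu2}
\begin{gathered}
{}[y^4]=a,\qquad[x^4]=c_0,\qquad[z^4]=c_2,\\
[x^{2-i}y^2z^i]=b_i,\qquad[x^{3-i}z^{1+i}]=\kappa b_i\qquad(i=0,1,2).
\end{gathered}
\end{equation}
For any admissible quartic of this form,
\[
G'\simeq\begin{cases}
O&\text{if }b_0=b_2=c_0=c_2=0,\\
\mu_4&\text{if }b_0=b_2=0\text{ and exactly one of }c_0,c_2\text{ is zero},\\
\mu_4\rtimes\Z/2\Z&\text{if }b_0=b_2=0\text{ and }c_0c_2\neq0,\\
\mu_2\times\Z/2\Z&\text{if }b_0b_2\neq0\text{ and }c_0b_2^2=c_2b_0^2,\\
\mu_2&\text{otherwise}.
\end{cases}
\]
All five cases occur. If $p=2$, put
\[
d=b_0b_2+b_1^2,\quad e=b_1+\kappa a,\quad m=c_0c_2+\kappa^2b_1^2,\quad n=c_0b_2^2+c_2b_0^2.
\]
Then \eqref{eq:mu2} is admissible if and only if $de(b_1m+\kappa n)\neq0$ and $ae(b_1m+\kappa n)\neq d(am+n)$.
\end{prop}

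\begin{proof}
We may assume that $\mu_2\subset T$, so that $\lambda$ kills the monomials of odd degree in $y$. The group $G'$ preserves $ky$ and $\langle x,z\rangle$. Hence it preserves the orthogonal complement of $\langle x,z\rangle S_1$ in $S_2$. This line is spanned by
\[
\gamma=\beta_{y^2,y^2}y^2+q,\qquad q=\beta_{y^2,x^2}x^2+\beta_{y^2,xz}xz+\beta_{y^2,z^2}z^2.
\]
The matrix $E$ is the direct sum of blocks on $(xy,yz)$ and on $(x^2,z^2,y^2,xz)$. By \eqref{eq:E}, the first block is the Hessian matrix of $q$. So $q$ has two distinct linear factors, and we may assume that $\gamma$ is proportional to $xz-\kappa y^2$. This is equivalent to \eqref{eq:mu2}.

Now $G'$ preserves the line $k\,xz$, so it consists of monomial matrices. The non-zero quantity $\beta_{y^2,xz}$ is fixed by $\iota$, and $\diag(\xi_1,\xi_2,\xi_3)\in\SL_3$ multiplies it by $\xi_2^{-1}$. So $G'=G\cap O$. The torus $T$ acts on $(b_0,b_2,c_0,c_2)$ with weights $(2,-2,4,-4)$, and $\iota$ exchanges the indices $0$ and $2$. This gives the list. Each of the five loci has all $\lambda_\tau$ in its closure, so it contains admissible quartics.

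Let $p=2$. The catalecticant form has determinant $d$ on $(xy,yz)$ and determinant $am+n$ on $(x^2,z^2,y^2)$. The vector $xz+\kappa y^2$ is orthogonal to $x^2$ and $z^2$, and it pairs to $e$ with $y^2$ and to $\kappa e$ with itself. Therefore
\[
C=de(b_1m+\kappa n),\qquad\beta_{y^2,xz}=\frac1e,\qquad\beta_{xz,xz}=\frac{am+n}{e(b_1m+\kappa n)}.
\]
The matrix $E$ is alternating. The Pfaffian of its second block is
\[
\beta_{xz,xz}\beta_{y^2,xz}+\frac1d\bigl(b_0\beta_{x^2,xz}+b_1\beta_{xz,xz}+b_2\beta_{z^2,xz}\bigr).
\]
The sum in parentheses equals $a\beta_{y^2,xz}$, because $\beta$ is the inverse of the catalecticant matrix. Hence $\Pf E=e^{-2}(\beta_{xz,xz}+a/d)$, which proves the last assertion.
\end{proof}

\subsection{Nilpotent elements in characteristic $\neq2$}

Assume that $p$ is odd.

\begin{lem}\label{lem:rankone}
For an admissible $\lambda$, the algebra $\g$ contains no nilpotent element of rank $1$, and $G(k)$ contains no transvection.
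\end{lem}

\begin{proof}
Suppose that $\lambda$ is killed by $x\partial_z$ or fixed by $z\mapsto z+x$. Then $\lambda$ kills every monomial which is divisible by $x$ and not by $z^2$. So $x^2$ and $xy$ are orthogonal to all quadratic monomials except $z^2$, and $C(\lambda)=0$.
\end{proof}

Thus a non-zero nilpotent element of $\g$ is conjugate to $D=x\partial_y+y\partial_z$. Applying $D$ to the fifteen monomials, we find that the quartics killed by $D$ are
\begin{equation}\label{eq:D}
\begin{gathered}
{}[x^3z]=-[x^2y^2]=s,\qquad[xy^2z]=b,\quad[y^4]=-3b,\quad[x^2z^2]=-2b,\\
[xyz^2]=-[y^3z]=r,\qquad[y^2z^2]=e,\quad[xz^3]=-3e,\qquad[z^4]=f,
\end{gathered}
\end{equation}
where $3s=3r=0$.

The centralizer of $D$ in $\GL_3(R)$ is $R[D]^\times$. So, modulo scalars, an element normalizing the line $RD$ is uniquely a product $\exp(tD)\,u_w\,d_\theta$. Here $\exp(tD)=1+tD+t^2D^2/2$ and $u_w=1+wD^2$ on $S_1$, and $d_\theta=\diag(1,\theta,\theta^2)$. Substitution gives their actions on \eqref{eq:D}:
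\begin{equation}\label{eq:Daction}
\begin{aligned}
\exp(tD)&\colon(s,b,r,e,f)\mapsto(s,\ b,\ r-t^3s,\ e,\ f-t^3r-t^6s),\\
u_w&\colon(s,b,r,e)\mapsto(s,\ b-ws,\ r,\ e+2wb-w^2s),\\
d_\theta&\colon(s,b,r,e,f)\mapsto(\theta^2s,\ \theta^4b,\ \theta^5r,\ \theta^6e,\ \theta^8f).
\end{aligned}
\end{equation}
We will not need the action of $u_w$ on $f$.

\begin{prop}\label{prop:nilodd}
Let $p$ be odd. Up to equivalence, the admissible quartics for which $\g$ has a non-zero nilpotent element are exactly the following quartics \eqref{eq:D}.
\[
\begin{array}{c|c|c}
p&(s,b,r,e,f)&G\\ \hline
\neq5&(0,1,0,0,0)&\PGL_2\\
\neq5&(0,1,0,0,1)&\Ga\rtimes\mu_4\\
3&(0,1,1,0,0)&\alpha_3\\
3&(1,0,0,1,f),\ f\neq0&\alpha_3\rtimes\Z/2\Z
\end{array}
\]
The first is equivalent to $\lambda_6$. In the last row, $f$ is determined up to sign.
\end{prop}

\begin{proof}
By Lemma \ref{lem:SL}, we may compute $G_D$ as the group of products $\exp(tD)u_wd_\theta$ which fix $\lambda$ up to a scalar.

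\smallskip\noindent{\bf Case $s=0$.}
We have $b\neq0$, since otherwise $x^2$ is in the kernel of the catalecticant form. Under $T$, the quartic degenerates to the one with $r=e=f=0$, which is equivalent to $\lambda_6$. As $C$ and $\Delta$ are $T$-invariant, $\lambda$ is admissible if and only if $6\neq1,2$ in $k$, that is, $p\neq5$.

Using $u_w$, we make $e=0$. If $r\neq0$, we use $\exp(tD)$ to make $f=0$. Scaling then gives one of the first three rows. In each of them, an element of $G_D$ has $w=0$. The remaining equations are $\theta^4=1$ in the second row, and $\theta=1$, $t^3=0$ in the third. Lemma \ref{lem:Lie}(1) gives $G=G_D$ in these two rows.

For the first row, consider the symmetric form on $S_1$ with $(x,z)=1$, $(y,y)=-1$ and all other products of variables zero. Then
\[
-[l_1l_2l_3l_4]=(l_1,l_2)(l_3,l_4)+(l_1,l_3)(l_2,l_4)+(l_1,l_4)(l_2,l_3).
\]
So $G$ contains $\SO_3\simeq\PGL_2$. By Lemma \ref{lem:rankone}, the weights $\pm2$ of $T$ do not occur in $\g$, and each of the weights $\pm1$ occurs at most once. The weight $0$ occurs once, because $[x^2z^2]\neq0$. Hence $\dim\g=3$, and $G$ is smooth with $G^\circ=\SO_3$. The invariant form of $\SO_3$ is unique up to a scalar, so $\SO_3(k)$ is its own normalizer in $\PGL_3(k)$. Thus $G=\SO_3$.

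\smallskip\noindent{\bf Case $s\neq0$.}
Here $p=3$. By \eqref{eq:Daction} we can make $b=r=0$. Then $e\neq0$, since otherwise $yz$ is in the kernel. Scale so that $s=e=1$. Now $C\neq0$, and up to symmetry the non-zero entries of $\beta$ are among
\begin{gather*}
\beta_{x^2,xz}=\beta_{xz,z^2}=\beta_{y^2,z^2}=\beta_{yz,yz}=1,\qquad\beta_{xy,xy}=-1,\\
\beta_{xz,xz}=\beta_{xz,y^2}=\beta_{y^2,y^2}=-f.
\end{gather*}
The blocks of $E$ on $(xy,yz)$ and $(x^2,xz,y^2,z^2)$ are
\[
\begin{pmatrix}0&-f\\-f&2\end{pmatrix},\qquad
\begin{pmatrix}0&1&-1&-f\\1&0&f&1\\-1&f&-2f&-1\\-f&1&-1&0\end{pmatrix},
\]
with determinants $-f^2$ and $f^4$. So $\lambda$ is admissible if and only if $f\neq0$. The equations of $G_D$ are $w=0$, $t^3=0$ and $\theta^2=1$, and $G=G_D$ by Lemma \ref{lem:Lie}(1). An equivalence between two such quartics normalizes $\g=kD$. It has $w=t=0$ and $\theta^4=1$, so it sends $f$ to $\pm f$.
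\end{proof}

\subsection{Nilpotent elements in characteristic $2$}\label{ss:char2}

Assume $p=2$. We identify $(t,v,w)\in\mathbb U$ with the substitution
\[
x\mapsto x,\qquad y\mapsto y+tx,\qquad z\mapsto z+vy+wx.
\]
For later use, we treat the derivation $x\partial_z$ and the involution $z\mapsto z+x$ together. Put $\epsilon=0$ in the first case and $\epsilon=1$ in the second, and let $\zeta=z^2+\epsilon xz$. An invariant quartic kills
\[
\langle x^2,xy\rangle\cdot\langle x^2,xy,y^2,\zeta\rangle.
\]
For $\epsilon=0$ this $6$-dimensional space is exactly $x\partial_z(S_4)$. The quartics killing it have coordinates
\begin{equation}\label{eq:alpha2}
\begin{gathered}
b_0=[x^3z],\quad b_1=[x^2yz],\quad b_2=[xy^2z],\quad r=[xz\zeta],\\
f_0=[y^4],\quad f_1=[y^3z],\quad f_2=[y^2\zeta],\quad f_3=[yz\zeta],\quad f_4=[\zeta^2].
\end{gathered}
\end{equation}
The element $(t,v,w)$ sends $\zeta$ to $\zeta+v^2y^2+\epsilon vxy+Wx^2$, where $W=w^2+\epsilon w$. So it fixes $b_0$ and $f_0$, and it changes the other coordinates to
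\begin{equation}\label{eq:Uaction}
\begin{gathered}
b_1'=b_1+tb_0,\qquad b_2'=b_2+t^2b_0,\qquad f_2'=f_2+v^2f_0,\qquad f_4'=f_4+v^4f_0,\\
f_1'=f_1+tb_2+t^2b_1+t^3b_0+vf_0,\qquad r'=r+v^2b_2+\epsilon vb_1+Wb_0,\\
f_3'=f_3+vf_2'+v^2f_1+\epsilon vb_2+Wb_1+tr'.
\end{gathered}
\end{equation}
For the rest of this subsection $\epsilon=0$. Put
\begin{gather*}
d=b_0b_2+b_1^2,\qquad m=f_0f_4+f_2^2,\qquad h_1=b_1b_2+b_0f_1,\qquad h_2=b_1r+b_0f_3,\\
A=f_2h_1+f_0h_2,\qquad A'=f_4h_1^2+f_0h_2^2+b_0^2f_2m.
\end{gather*}

\begin{prop}\label{prop:nil2}
Let $p=2$. Up to equivalence, the admissible quartics for which $\g$ has a non-zero nilpotent element are exactly the quartics \eqref{eq:alpha2} with $\epsilon=0$ and $dmAA'\neq0$. For them $\g=k\,x\partial_z$, and the following hold.
\begin{enumerate}
\item If $b_0f_0\neq0$, then $G\simeq\alpha_2$.
\item If $b_0\neq0$ and $f_0=0$, then $G\simeq\alpha_2\times\Z/2\Z$.
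\item If $b_0=0$ and $b_2\neq0$, then $\lambda$ is equivalent to
\[
[x^2yz]=[xy^2z]=[y^2z^2]=1,\quad[y^4]=a,\quad[z^4]=f\qquad(f\neq0,\ af\neq1),
\]
and $G\simeq H_a$.
\item If $b_0=b_2=0$, then $\lambda$ is equivalent to
\[
[x^2yz]=[y^4]=[xz^3]=1,\quad[z^4]=f\qquad(f\neq0),
\]
and $G\simeq H_\infty$.
\end{enumerate}
All four cases occur, and all quartics displayed in (3) and (4) are admissible.
\end{prop}

\begin{proof}
After squaring if necessary, the nilpotent element has rank $1$. So we may assume that it is $D=x\partial_z$.

\smallskip\noindent{\bf Step A. Admissibility.}
In the basis $(x^2,xy\mid y^2,z^2\mid xz,yz)$, the catalecticant matrix is
\[
\begin{pmatrix}0&0&\Pi\\0&J&L\\ \Pi&{}^tL&\Lambda\end{pmatrix},
\]
where
\[
\Pi=\begin{pmatrix}b_0&b_1\\b_1&b_2\end{pmatrix},\quad
J=\begin{pmatrix}f_0&f_2\\f_2&f_4\end{pmatrix},\quad
L=\begin{pmatrix}b_2&f_1\\r&f_3\end{pmatrix},\quad
\Lambda=\begin{pmatrix}0&0\\0&f_2\end{pmatrix}.
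\]
So $C=d^2m$, and
\[
\beta=\begin{pmatrix}\Pi^{-1}(\Lambda+{}^tLJ^{-1}L)\Pi^{-1}&\Pi^{-1}\,{}^tLJ^{-1}&\Pi^{-1}\\J^{-1}L\Pi^{-1}&J^{-1}&0\\ \Pi^{-1}&0&0\end{pmatrix}.
\]
The second column of $L\Pi^{-1}$ is ${}^t(h_1,h_2)/d$. Hence $\beta_{z^2,xy}=A/(dm)$ and $\beta_{xy,xy}=A'/(d^2m)$.

By \eqref{eq:E}, all entries in the row $z^2$ of $E$ vanish except $E_{z^2,xy}=\beta_{z^2,xy}$. We also have $E_{y^2,yz}=0$, and $E_{x^2,yz}=0$ by the symmetry of $\Pi^{-1}$. Therefore
\[
\Pf E=E_{z^2,xy}E_{x^2,y^2}E_{xz,yz}=\beta_{z^2,xy}^2\,\beta_{xy,xy},\qquad\Delta=C^3\Pf E=d^2A^2A'.
\]
This proves the condition for admissibility.

\smallskip\noindent{\bf Step B. We have $G_D=G\cap\mathbb U$.}
The stabilizer of $kD$ in $\SL_3$ is the Borel subgroup $B$ containing $\mathbb U$. It acts on the space \eqref{eq:alpha2} and fixes $\Delta$. Since $B$ is smooth and connected, the factors $d$ and $A$ of $\Delta$ are semi-invariants. In terms of the diagonal entries $\xi_1,\xi_2,\xi_3$, their characters are $\xi_1^4\xi_2^2\xi_3^2=\xi_1^2$ and $\xi_1^3\xi_2^5\xi_3^4=\xi_2/\xi_1$. So an element of $G_D(R)$ has $\xi_2=\xi_1$, $\xi_1^2=1$ and $\xi_3=1$. It then multiplies the first non-zero entry of $(b_0,b_1)$ by $\xi_1$. Hence $\xi_1=1$.

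\smallskip\noindent{\bf Step C. The stabilizers.}
We read off $G_D$ from \eqref{eq:Uaction}. Suppose that $b_0\neq0$. We may assume $b_1=0$, and elements of $G_D$ have $t=0$. If $f_0\neq0$, the remaining equations are $v=w^2=0$. If $f_0=0$, then $A=b_0f_1f_2\neq0$, and the equations are
\[
f_2v+f_1v^2=0,\qquad b_2v^2+b_0w^2=0.
\]
They define $\Z/2\Z\times\alpha_2$ in $\Ga\times\Ga$. Admissible examples of these two cases are $b_0=b_2=f_0=f_3=f_4=1$ and $b_0=b_2=f_1=f_2=1$, with the other coordinates zero.

Suppose that $b_0=0$. Then $A=b_1(f_2b_2+f_0r)\neq0$, so $(b_2,f_0)\neq(0,0)$. The equations of $G_D$ become
\[
v^2=0,\qquad b_1t^2+b_2t=f_0v,\qquad b_1w^2=f_2v+rt.
\]
Using $v$, we can make $r=0$ if $b_2\neq0$, and $f_2=0$ if $b_2=0$. Using $t$ and then $w$, we can make $f_1=f_3=0$. A diagonal substitution now gives the quartics in (3) and (4). For them, $dmAA'\neq0$ is the stated condition on $a$ and $f$, and the equations above are those of $H_a$ and $H_\infty$.

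In every case $\dim\Lie G_D=1$. So $G=G_D$ by Lemma \ref{lem:Lie}(1).
\end{proof}

\begin{lem}\label{lem:Ha}
The group schemes $H_a$ with $a\in k\cup\{\infty\}$ are pairwise non-isomorphic.
\end{lem}

\begin{proof}
Only $H_\infty$ is connected, so let $a\in k$. On $H_a^\circ$ we have $v=w^2$ and $t=aw^2$. Thus $H_a^\circ=\operatorname{Spec}k[w]/(w^4)$, with group law $w+w'+aw^2w'^2$. The only non-trivial $k$-point of $H_a$ is $(1,0,0)$, and it acts on $H_a^\circ$ by $w\mapsto w+w^2$.

An isomorphism $H_a\simeq H_{a'}$ restricts to a map $w\mapsto c_1w+c_2w^2+c_3w^3$ with $c_1\neq0$. It commutes with $w\mapsto w+w^2$. Comparing coefficients of $w^2$ gives $c_1=c_1^2$, so $c_1=1$. Comparing coefficients of $w^2w'^2$ in the group laws gives $c_1a=c_1^4a'$. Hence $a=a'$.
\end{proof}

\section{$V_{22}$-varieties in positive characteristic}\label{s:V22}

\subsection{$V_{22}$-varieties with global vector fields}\label{ss:main}

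\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:aut}, Theorem \ref{thm:smooth} and Lemma \ref{lem:SL}, we have to classify the admissible quartics with $\g\neq0$. If $\g$ has a non-zero nilpotent element, then $G$ is given by Proposition \ref{prop:nilodd} or \ref{prop:nil2}. Otherwise $G$ contains $\mu_p$. All groups $G'$ in Propositions \ref{prop:muodd} and \ref{prop:mu2} with $\ell=p$ have a one-dimensional Lie algebra, so $G=G'$ by Lemma \ref{lem:Lie}(2). Hence $G$ is in the table.

It remains to see that each such $G'$ occurs as a full stabilizer. Take an admissible quartic in one of the normal forms with $\ell=p$, and suppose that $\g$ also has a non-zero nilpotent element. Then $\dim\g\geq2$, so $p$ is odd and $G\simeq\PGL_2$. The subgroup $\mu_p$ lies in a torus of $G$. Thus $G'$ is infinite, and we may assume $\lambda=\lambda_\tau$. After a diagonal substitution, a root vector of $T$ in $\g$ is $x\partial_y+y\partial_z$. So $\tau=6$ by \eqref{eq:D}. For all other normal forms we therefore have $G=G'$.

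In particular, the third row consists of the $X_{\lambda_\tau}$ with $\tau\neq1,2,6$. An equivalence between two such quartics normalizes $T$, so it preserves $\tau=[y^4][x^2z^2]/[xy^2z]^2$. Thus these varieties are pairwise non-isomorphic.

We count the remaining moduli. Apart from the first row, an equivalence between normal forms of the same type preserves the line $\g$. For \eqref{eq:mu3} and \eqref{eq:mu2}, it is therefore monomial, as in the proofs of Propositions \ref{prop:muodd} and \ref{prop:mu2}. When $G$ is finite, the number of moduli is thus the number of parameters minus $3$. There are $5$ and $4$ parameters for $\mu_3\rtimes\Z/2\Z$ and $\mu_3$. There are $7,6,5,4$ for $\mu_2$, $\mu_2\times\Z/2\Z$, $\mu_4\rtimes\Z/2\Z$, $\mu_4$.

For \eqref{eq:alpha2}, equivalences lie in a $6$-dimensional Borel subgroup of $\GL_3$. This gives $9-6$ and $8-6$ moduli in cases (1) and (2) of Proposition \ref{prop:nil2}. In cases (3) and (4), an equivalence between normal forms has $v=0$, and the three values equal to $1$ leave finitely many choices for its diagonal part. So $f$ is determined up to finitely many choices. The other rows are covered by Proposition \ref{prop:nilodd} and Proposition \ref{prop:muodd}(1). The last assertion is Lemma \ref{lem:Ha}.
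\end{proof}

\begin{rem}
The map $\tau\mapsto(\tau-1)/(\tau-2)$ sends the excluded values $1,2,6,\infty$ to $0,\infty,5/4,1$. These are the four points removed in \cite[Theorem 1.1(3)]{IKTT}.
\end{rem}

\subsection{$V_{22}$-varieties over imperfect fields}\label{ss:fields}

\begin{proof}[Proof of Theorem \ref{thm:fields}]
Let $X$ be a variety over $K$ with $X_{\overline K}\simeq X_{\lambda_\tau}$, where $\tau\neq1,2,6$. We first show that $\tau\in K$. Let $K^s$ be the separable closure of $K$. By Lemma \ref{lem:cohomology}(1), the moduli space of simple sheaves on $X$ is \'etale over $K$ at $\cU$. As the Brauer group of $K^s$ vanishes, $\cU$ descends to $K^s$. By Lemma \ref{lem:cohomology}, so do the net and its quartic.

By Theorem \ref{thm:main}, the group scheme $G^\circ$ of this quartic is a torus. It splits over $K^s$, and diagonalizing it shows that $\tau\in K^s$. Since $\tau$ is determined by $X_{\overline K}$, it is Galois invariant. Thus $\tau\in K$.

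The quartics in the first two rows are defined over the prime field. So in all three cases $X$ is a form of a normal form defined over $K$, whose automorphism scheme is the split group in the table. That group is smooth, so its torsors split over $K^s$, and the forms are classified by Galois cohomology. Finally, $\mu_4$ acts linearly on $\Ga$, so every twist of $\Ga$ by a $\mu_4$-torsor is isomorphic to $\Ga$. Hence $H^1(K,\Ga\rtimes\mu_4)=H^1(K,\mu_4)=K^\times/K^{\times4}$.
\end{proof}

\subsection{$V_{22}$-varieties without global vector fields}\label{ss:etale}

\begin{proof}[Proof of Theorem \ref{thm:etale}]
Suppose that $\g=0$, so that $G$ is a finite constant group. Let $\mathfrak D$ be the dihedral group of order $8$. A non-trivial Sylow $\ell$-subgroup normalizes a subgroup of order $\ell$. So for $\ell\neq p$, Propositions \ref{prop:muodd} and \ref{prop:mu2} show that it embeds in $\mathfrak D$, or has order $3$, or has order $7$ with $\lambda$ equivalent to $\lambda_{\Kl}$. Now let $Q\neq1$ be a Sylow $p$-subgroup, and let $u$ be a central element of $Q$ of order $p$.

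\smallskip\noindent{\bf Case $p\neq2$.}
By Lemma \ref{lem:rankone}, we may assume $u=\exp(D)$ with $D=x\partial_y+y\partial_z$. Put $\Gamma=\{t\in k\mid\exp(tD)\in G\}$. For $\theta\in k$, consider the space of quartics $\lambda'$ such that $\lambda'\circ\exp(tD)-\lambda'$ is divisible by $\prod_{\gamma\in\Gamma}(t-\theta\gamma)$. Conjugation by $d_\theta$ shows that its dimension is constant for $\theta\neq0$. This dimension is at most the one for $\theta=0$.

If $\#\Gamma>3$, then by \eqref{eq:D} and \eqref{eq:Daction} the space for $\theta=0$ is given by $r=s=0$. All of it is fixed by $\exp(kD)$. So the space for $\theta=1$ is the same, and $G$ is infinite. This contradiction shows that $p=\#\Gamma=3$.

Now $\nu=u+u^{-1}-2$ is self-adjoint on $S_2$, with image $\langle x^2,y^2-2xz\rangle$. This plane carries the non-degenerate $Q$-invariant symmetric form $(\nu f,\nu f')\mapsto[f'\cdot\nu f]$. Its orthogonal group has no element of order $3$, so $Q$ fixes $y^2-2xz$. Every element of $Q$ commutes with $u$, so it has the form $\exp(tD)u_w$, and we get $w=0$. Hence $\#Q=3$.

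\smallskip\noindent{\bf Case $p=2$.}
We may assume that $u$ is $z\mapsto z+x$. Then $Q\subset\mathbb U(k)$, and we use \eqref{eq:Uaction} with $\epsilon=1$. Since $C\neq0$, we have $b_0b_2\neq b_1^2$.

If $b_0\neq0$, then elements of $Q$ have $t=0$ and $vf_0=0$, and $r'=r$ determines $W$ in terms of $v$. If $f_0=0$, the remaining equation $f_3'=f_3$ has degree at most $2$ in $v$. It is non-trivial because $G$ is finite. So $\#Q\leq4$.

If $b_0=0$, then $b_1\neq0$. The equations $r'=r$, $f_1'=f_1$ and $f_3'=f_3$ successively leave at most two values for each of $v$, $t$ and $w$. So $\#Q\leq8$. If equality holds, the elements with $v=0$ form a non-central subgroup $(\Z/2\Z)^2$, and $Q\simeq\mathfrak D$. In all cases $Q$ embeds in $\mathfrak D$.

\smallskip
We have shown that $\#G$ divides $168$. There is no element of order $6$, by Proposition \ref{prop:mu2} if $p\neq2$ and by Proposition \ref{prop:muodd} if $p=2$. Suppose that $\lambda$ is not equivalent to $\lambda_{\Kl}$, so that $\#G$ divides $24$. If $3\nmid\#G$, then $G\subset\mathfrak D\subset\mathfrak S_4$. Otherwise a Sylow $3$-subgroup is its own centralizer. If it is normal, then $G\subset\mathfrak S_3$. If not, $G$ acts on its four conjugates. The kernel has order at most $2$, so it is central and hence trivial. Thus $G\subset\mathfrak S_4$.

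Finally, let $\lambda=\lambda_{\Kl}$ and $p\neq7$. Then $G$ has a subgroup $\mu_7$ with finite normalizer, so $\g=0$ by Theorem \ref{thm:main}. Klein's group $\PSL_2(\F_7)\subset\SL_3(\Z[e^{2\pi i/7},1/7])$ fixes $\lambda_{\Kl}$. It is simple and its reduction is non-trivial, so it injects into $G$. Since $\#G$ divides $168$, the two groups are equal. The last assertion of the theorem follows from this and Theorem \ref{thm:main}.
\end{proof}

\end{document}
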